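\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\title[Minimal sets over an irrational circle factor]{Minimal sets over an irrational circle factor:\\ short proofs of Liu's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.-C. Liu studied totally irrational pseudo-rotations and Dehn-twist homeomorphisms of the torus that have an irrational circle factor with thin annular fibres. He proved that the minimal set is unique if residually many fibres are Jordan curves, and that ``residually many'' cannot be replaced by ``almost all'', even for transitive area-preserving maps. We give short proofs of both results, treating all the homotopy classes at once. Uniqueness is proved by counting alternations of two minimal sets along a fibre, without prime ends or conformal maps. The examples come from an explicit model in which each perturbation is a single disc homeomorphism copied along an orbit.
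\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and fix an irrational number $\alpha$. A homeomorphism $f$ of $\T^2$ has \emph{class $k\in\Z$} if it is homotopic (equivalently, isotopic) to $(x,y)\mapsto(x,y+kx)$. A \emph{circle factor} of $f$ is a continuous map $h:\T^2\to\T$, homotopic to $\pr_1$ and hence onto, with $h\circ f=h+\alpha$. We can choose lifts $F:\R^2\to\R^2$ and $H:\R^2\to\R$ such that, for $(m,n)\in\Z^2$,
\begin{equation}\label{lifts}
F(z+(m,n))=F(z)+(m,n+km),\qquad H(z+(m,n))=H(z)+m,\qquad H\circ F=H+\alpha .
\end{equation}
A map of class $0$ is a \emph{pseudo-rotation with vector $\rho$} if $(F^n-\id)/n\to\rho$ uniformly for some lift $F$. It is \emph{totally irrational} if $1,\rho_1,\rho_2$ are rationally independent; this does not depend on the lift. A fibre of $h$ is \emph{thin} if it has empty interior. An \emph{essential annular continuum} is a continuum in $\T^2$ whose complement is an open annulus. A Jordan curve is \emph{essential} if it is not null-homotopic.

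\subsection*{Known results}
Kwakkel \cite{Kw} asked whether a totally irrational pseudo-rotation has a unique minimal set; see also \cite{Po}. For circle skew products, uniqueness is due to B\'eguin, Crovisier, J\"ager and Le Roux \cite{BCJL} in this case, and to Hammerlindl and Potrie \cite{HP} when $k\ne0$. Avila gave a counterexample in which countably many fibres are wandering annuli; see \cite[Proposition 3.1]{Liu}. The best known results for thin fibres are those of Liu \cite[Theorems 1.1--1.3, Corollary 1.4]{Liu}, and we know of no proofs other than his. We reprove all four statements, in the following form.

\begin{thm}\label{A}
Let $f$ have class $k$ and a circle factor whose fibres are all thin. Suppose that the fibres are essential Jordan curves for a nonmeagre set of parameters. If $f$ has two distinct minimal sets, then $k=0$ and there are integers $a,b,c$ with $b>0$ and
\begin{equation}\label{resonance}
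\sup_{z\in\R^2,\ n\in\Z}\bigl|\langle (a,b),F^n(z)-z\rangle-nc\bigr|<\infty .
\end{equation}
In particular, the minimal set is unique if $k\neq0$ or if $f$ is a totally irrational pseudo-rotation.
\end{thm}

The \emph{core} of a thin essential annular continuum is its minimal essential annular subcontinuum.

\begin{cor}\label{B}
Let $f$ be a totally irrational pseudo-rotation or have class $k\ne0$. Suppose that $f$ has a circle factor whose fibres are all thin essential annular continua. If nonmeagrely many fibres have a Jordan curve as core, or are locally connected, then $f$ has a unique minimal set.
\end{cor}

\begin{thm}\label{C}
Let $k\in\Z$ and $\beta\in\R\setminus(\Z+\alpha\Z)$. There is an area-preserving, topologically transitive homeomorphism $f$ of class $k$, with a circle factor $h$, such that:
\begin{enumerate}
\item $f$ has uncountably many pairwise disjoint uniquely ergodic minimal Cantor sets;
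\item every fibre of $h$ is a thin essential annular continuum, and Lebesgue-almost every fibre is a Jordan curve;
\item some lift satisfies $\sup_{z\in\R^2,\,n\in\Z}|\pr_1(F^n(z)-z)-n\alpha|<\infty$;
\item if $k=0$, then $f$ is a pseudo-rotation with vector $(\alpha,\beta)$.
\end{enumerate}
\end{thm}

For $k\ne0$, exchanging the two coordinates gives Liu's conventions. A Jordan curve that is an essential annular continuum does not separate $\T^2$, so it is essential. Hence Theorem \ref{A} contains \cite[Theorem 1.3]{Liu}. It is slightly stronger: the other fibres need only be thin, and \eqref{resonance} requires no hypothesis on the rotation set. Corollary \ref{B} is \cite[Corollary 1.4]{Liu}, and Theorem \ref{C} contains \cite[Theorems 1.1 and 1.2]{Liu}. When $k\ne0$ or $(\alpha,\beta)$ is totally irrational, Theorem \ref{A} shows that the Jordan parameters in Theorem \ref{C} form a meagre set.

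\subsection*{What is new}
Our contribution is the proofs.

\emph{Uniqueness.} Like \cite{BCJL} and \cite{Liu}, we look at how two minimal sets alternate along a generic fibre. Liu extends this cyclic order to all the singular fibres. He uses prime ends, Riemann maps, Carath\'eodory's extension and kernel theorems, and the structure theory of \cite{JP}, and then analyses invariant open sets in each homotopy class. We use no structure on the singular fibres. We number the alternations on the Jordan fibres, and a parity argument (Lemma \ref{parity}) shows that the numbering cannot jump. This gives a homomorphism to $\Z$ from the group generated by $F$ and the deck translations, and the theorem follows for every $k$.

\emph{Examples.} We keep Liu's scheme: take a limit of conjugates of an Avila-type model, fixing a Cantor family of minimal sets, and apply the Oxtoby--Ulam theorem. Lemma \ref{spikes} and the final verification of the fibre properties also follow his arguments. His main step \cite[Lemmas 3.2 and 4.3]{Liu} slowly undoes an isotopy along a tower of annuli, with estimates that must be uniform in the height of the tower and in a compression of collars. We remove this step by changing the model so that the relevant arcs shrink under both forward and backward iteration; see \eqref{iterates}. It is then enough to copy one disc homeomorphism along a finite orbit segment, as in the Denjoy--Rees technique \cite{Rees,BCL}. Transitivity and the rotation vector come from open conditions, so the theorems of \cite{Po}, \cite{Ko} and \cite{KPS} used in \cite{Liu} are not needed.

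\subsection*{Classical facts used}
Apart from basic topology and ergodic theory, we use only the following.
\begin{itemize}
\item[(F1)] (Lusin--Sierpi\'nski \cite[Theorem 21.6]{Ke}.) A subset of $\R$ that is a continuous image of a Polish space differs from an open set by a meagre set.
\item[(F2)] A locally connected continuum separating two points of the sphere contains a Jordan curve separating them \cite[\S61]{Ku}.
\item[(F3)] A connected open subset of the sphere whose complement has exactly two components is an open annulus \cite[Chapter 6]{Ah}.
\item[(F4)] (Oxtoby--Ulam \cite{OU}; see \cite[Section 2]{LR}.) A nonatomic Borel probability measure of full support on $\T^2$ is sent to Lebesgue measure by some homeomorphism isotopic to the identity.
\end{itemize}
Theorem \ref{A} uses only (F1), and (F2) is needed only for Corollary \ref{B}.

\section{Uniqueness: proof of Theorem \ref{A}}

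\begin{lemma}\label{generic}
Let $Y$ be a Polish space and $p:Y\to\R$ continuous. There is a meagre set $N\subset\R$ with the following property. If $y\in Y$ and $t_0=p(y)\notin N$, then for all $t\notin N$ near $t_0$ one can choose $y_t\in p^{-1}(t)$ so that $y_{t_0}=y$ and $y_t\to y$ as $t\to t_0$.
\end{lemma}

\begin{proof}
Let $(O_j)$ be a countable base of $Y$. By (F1) there are open sets $W_j\subset\R$ such that $N=\bigcup_j\bigl(p(O_j)\,\triangle\,W_j\bigr)$ is meagre. If $y\in O_j$, then $t_0\in W_j$, and every $t\in W_j\setminus N$ lies in $p(O_j)$. Hence $\dist(y,p^{-1}(t))\to0$ as $t\to t_0$ outside $N$.
\end{proof}

Suppose that $f$ has two distinct, hence disjoint, minimal sets. Let $M_0,M_1\subset\R^2$ be their preimages. The rotation by $\alpha$ is minimal, so both $M_0$ and $M_1$ meet every level $L_t=H^{-1}(t)$.

Let $T_1,T_2$ be the translations by $(1,0)$ and $(0,1)$, and let $\Gamma$ be the group generated by $F,T_1,T_2$. By \eqref{lifts}, every $\varphi\in\Gamma$ commutes with $T_2$ and satisfies $H\circ\varphi=H+\tau(\varphi)$, where $\tau$ is a homomorphism onto the dense group $\Z+\alpha\Z$. Every $\varphi\in\Gamma$ preserves $M_0$ and $M_1$.

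\subsection*{Good lines}
Let $\mathcal P$ be the space of injective continuous maps $\gamma:\R\to\R^2$ such that $\gamma(s+1)=T_2\gamma(s)$ and $H\circ\gamma$ is constant, with the uniform topology. Such maps are proper, so they are embeddings. The space $\mathcal P$ is Polish, because injectivity amounts to countably many open conditions: for each $n\geq1$, $\gamma(s)\ne\gamma(s')$ whenever $1/n\le|s-s'|\le n$.

Let $J$ be the set of $t\in\R$ for which $h^{-1}(t\bmod1)$ is an essential Jordan curve. It is nonmeagre and invariant under $\Z+\alpha\Z$. The homotopy class of such a curve is primitive and is killed by $h$, so it is $\pm(0,1)$. Hence, for $t\in J$, the level $L_t$ is the image of some $\gamma\in\mathcal P$. If $\gamma'\in\mathcal P$ also takes values in $L_t$, then $\gamma^{-1}\gamma'$ is a continuous injection of $\R$ commuting with $s\mapsto s+1$, and thus an increasing homeomorphism. So all such maps parametrise the whole line $L_t$ and give it the same order. Since $\Gamma$ acts on $\mathcal P$, it preserves these orders.

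Apply Lemma \ref{generic} to $H|_{M_0}$, to $H|_{M_1}$, and to the map $\gamma\mapsto H(\gamma(0))$ on $\mathcal P$. Let $N$ be the union of the three meagre sets. Put
\[
G=J\setminus(N+\Z+\alpha\Z),\qquad X=H^{-1}(G),\qquad X_I=H^{-1}(G\cap I)\quad(I\subset\R).
\]
The set $G$ is nonempty and invariant under $\Z+\alpha\Z$. So $G$ is dense and $X$ is $\Gamma$-invariant. As the fibres are thin, $H$ maps every open disc onto a nondegenerate interval. Therefore \emph{$X$ is dense in $\R^2$}.

\subsection*{Labels}
Let $t\in G$. A \emph{block} of $L_t$ is a maximal subset of $M_i\cap L_t$, for $i=0$ or $1$, with no point of $M_{1-i}$ between two of its points. In a parametrisation of $L_t$, the sets $M_0$ and $M_1$ become disjoint nonempty closed $1$-periodic subsets of $\R$, which are a positive distance apart. So the blocks are compact, there are finitely many per period, and they alternate between $M_0$ and $M_1$.

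List the blocks in increasing order as $(Q_j)_{j\in\Z}$, with $Q_j\subset M_{j\bmod 2}$. Give the label $j$ to the points $z\in L_t$ with $\min Q_j\le z<\min Q_{j+1}$. We call the resulting function $L_t\to\Z$ a \emph{labelling}. Three properties are immediate:
\begin{itemize}
\item two labellings of the same line differ by an \emph{even} constant;
\item if $\ell$ is a labelling of $L_t$ and $\varphi\in\Gamma$, then $\ell\circ\varphi$ is a labelling of $\varphi^{-1}(L_t)$;
\item $\ell\circ T_2-\ell$ is the number of blocks per period, which is positive.
\end{itemize}

\begin{lemma}\label{local}
There are $\varepsilon>0$, a round open disc $B\subset\R^2$, a nonempty open interval $I\subset H(B)$, and a function $\ell:X_I\to\Z$ which is a labelling on each line, such that
\begin{enumerate}
\item[(a)] $|\ell(z)-\ell(z')|\le1$ whenever $z,z'\in X_I$ and $|z-z'|<\varepsilon$;
\item[(b)] $\ell=0$ on $B\cap X_I$.
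\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0\in G$ and a parametrisation $\gamma=\gamma_{t_0}\in\mathcal P$ of $L_{t_0}$. All limits below are taken as $t\to t_0$ in $G$. By Lemma \ref{generic}, the lines $L_t$ have parametrisations $\gamma_t\in\mathcal P$ converging uniformly to $\gamma$.

The periodic sets $E_i(t)=\gamma_t^{-1}(M_i)$ converge to $E_i(t_0)$ in the Hausdorff distance. Indeed, any limit of points of $E_i(t)$ lies in $E_i(t_0)$, because $M_i$ is closed. Conversely, if $s\in E_i(t_0)$, Lemma \ref{generic} gives points $\gamma_t(s_t)\in M_i\cap L_t$ tending to $\gamma(s)$. Then $\gamma(s_t)\to\gamma(s)$, so $s_t\to s$.

Let $\delta=\dist(E_0(t_0),E_1(t_0))>0$. Regard the blocks $Q_j$ of $L_{t_0}$ as subsets of the parameter line; consecutive ones are at least $\delta$ apart. Once both Hausdorff distances are less than $\delta/2$, the sets
\[
Q_j(t)=\{s\in E_{j\bmod2}(t):\dist(s,Q_j)<\delta/2\}
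\]
are nonempty, occur in increasing order, and exhaust $E_0(t)\cup E_1(t)$. So they are the blocks of $L_t$. Let $\ell$ be the corresponding labelling. We have $\min Q_j(t)\to s_j:=\min Q_j$, uniformly in $j$.

Since $\gamma$ is injective and $\gamma(s+1)=T_2\gamma(s)$, we can define $\varepsilon>0$ by
\[
3\varepsilon=\inf\{|\gamma(s)-\gamma(s')|:|s-s'|\ge\delta/2\}.
\]
Put $C_j=\gamma([s_j,s_{j+1}])$ and $z_*=\gamma((s_0+s_1)/2)$. Since $s_{j+1}-s_j\ge\delta$,
\[
\dist(C_i,C_j)\ge3\varepsilon\quad(|i-j|\ge2),\qquad \dist(z_*,C_j)\ge3\varepsilon\quad(j\ne0).
\]
By the convergences above, if $I$ is a small enough open interval about $t_0$, then every $z\in X_I$ satisfies $\dist(z,C_{\ell(z)})<\varepsilon$. This gives (a), and it gives (b) for the disc $B$ of radius $\varepsilon$ about $z_*$. Finally, $H(B)$ is a nondegenerate interval containing $t_0$, so we may replace $I$ by a nonempty open subinterval of $I\cap H(B)$.
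\end{proof}

For $\varphi\in\Gamma$ put $I_\varphi=I-\tau(\varphi)$. The function $\ell\circ\varphi$ is defined on $X_{I_\varphi}$.

\begin{lemma}\label{parity}
For all $\varphi,\varphi'\in\Gamma$, the function $\ell\circ\varphi-\ell\circ\varphi'$ is constant on $X_{I_\varphi\cap I_{\varphi'}}$.
\end{lemma}

\begin{proof}
Composing with $\varphi'^{-1}$, we may assume that $\varphi'=\id$. Put $I'=I\cap I_\varphi$. On each line of $X_{I'}$, the function $\ell\circ\varphi-\ell$ is an even constant. We compare these constants for $t<t'$ in $G\cap I'$.

Since $I\subset H(B)$, some straight segment in $B$ joins $L_t$ to $L_{t'}$. After shortening it, we may assume that $t\le H\le t'$ along it. The segment then lies in the open set $B\cap H^{-1}(I')$, in which $X$ is dense. So there are points $z_0,\dots,z_m\in B\cap X_{I'}$ with
\[
z_0\in L_t,\qquad z_m\in L_{t'},\qquad |\varphi(z_{i+1})-\varphi(z_i)|<\varepsilon .
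\]
By (b) we have $\ell(z_i)=0$, so the integers $\ell(\varphi(z_i))$ are all even. By (a), consecutive ones differ by at most $1$. Hence they are all equal, and the two constants agree.
\end{proof}

\subsection*{End of the proof}
Choose $\varphi_1\in\Gamma$ with $|I|/2<\tau(\varphi_1)<|I|$. The intervals $I_{\varphi_1^m}$, $m\in\Z$, cover $\R$, and only consecutive ones overlap. By Lemma \ref{parity}, we can successively add integers to the functions $\ell\circ\varphi_1^m$ so that they fit together into one function $\Lambda:X\to\Z$.

Since $G$ is dense, a function on $X_{I'}$ is constant if it is constant over each member of a cover of the interval $I'$ by open subintervals. Lemma \ref{parity} therefore shows that $\Lambda-\ell\circ\varphi$ is constant on $X_{I_\varphi}$ for every $\varphi\in\Gamma$. Now fix $\varphi$. On each $X_{I_{\varphi'}}$, both $\Lambda$ and $\Lambda\circ\varphi$ differ by a constant from $\ell\circ\varphi'=(\ell\circ\varphi'\varphi^{-1})\circ\varphi$. Hence
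\[
\Lambda\circ\varphi=\Lambda+\chi(\varphi)\quad\text{on }X
\]
for some integer $\chi(\varphi)$, and $\chi:\Gamma\to\Z$ is a homomorphism.

Put $a=\chi(T_1)$, $b=\chi(T_2)$ and $c=\chi(F)$. Then $b>0$, as it is the number of blocks per period. The relation $FT_1=T_1T_2^kF$ gives $kb=0$, so $k=0$.

The function $\Lambda(x,y)-ax-by$ on $X$ is $\Z^2$-periodic. It is bounded near every point of $\R^2$, by (a), because there $\Lambda$ differs by a constant from some $\ell\circ\varphi$. By compactness of $\T^2$ it is bounded. Thus $\Lambda\circ F^n=\Lambda+nc$ gives the bound \eqref{resonance} on $X$, and by density on $\R^2$. If $(F^n-\id)/n\to\rho$, then \eqref{resonance} gives $a\rho_1+b\rho_2=c$, so $\rho$ is not totally irrational. \qed

\section{Fibres that contain a Jordan curve}\label{fibres}

Let $h:\T^2\to\T$ be homotopic to $\pr_1$, and lift it to $\hat h:\A=\R\times\T\to\R$. Then $\hat h(x+1,y)=\hat h(x,y)+1$. The covering $\A\to\T^2$ therefore maps $\hat h^{-1}(t)$ homeomorphically onto the fibre over $t\bmod1$, and $\hat h^{-1}((t,t+1))$ homeomorphically onto its complement. Adding the two ends $\pm\infty$ turns $\A$ into a sphere.

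\begin{lemma}[{cf.\ \cite[Proposition 5.1]{Liu}}]\label{spikes}
Suppose that every fibre of $h$ has connected complement. Then only countably many fibres properly contain an essential Jordan curve.
\end{lemma}

\begin{proof}
All the sets $\hat h^{-1}((s,s+1))$ are connected, hence so are $\{\hat h<t\}$ and $\{\hat h>t\}$. An essential Jordan curve $C\subset\hat h^{-1}(t)$ separates the two ends, so these two sets lie in different components of $\A\setminus C$. Thus any point of $\hat h^{-1}(t)\setminus C$ is a local extremum of $\hat h$. There are only countably many locally extreme values, since each is the supremum or infimum of $\hat h$ on a member of a countable base.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
A Jordan core is an essential Jordan curve. A locally connected fibre also contains an essential Jordan curve, by (F2), since its lift separates the ends of $\A$. By Lemma \ref{spikes}, nonmeagrely many fibres are essential Jordan curves, and Theorem \ref{A} applies.
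\end{proof}

\section{The examples: proof of Theorem \ref{C}}

\subsection*{The model}
The points $0$ and $-\beta$ lie on different orbits of the rotation by $\alpha$. Denjoy's construction, applied to these two orbits, gives an orientation-preserving circle homeomorphism $D$ and a continuous monotone degree-one map $\psi$ with $\psi\circ D=\psi+\alpha$. The nontrivial fibres of $\psi$ are the pairwise disjoint closed intervals
\[
D^j(I_e),\qquad\text{where } I_e=\psi^{-1}(e),\quad e\in\{0,-\beta\},\quad j\in\Z .
\]
Their lengths tend to $0$ as $|j|\to\infty$. The complement $K$ of their interiors is a minimal Cantor set. The map $D$ has a unique invariant probability measure $\lambda$; its support is $K$, and $\psi_*\lambda=\Leb$. Choose lifts with $\tilde\psi\circ\tilde D=\tilde\psi+\alpha$.

Let $\xi_e:I_e\to[0,1]$ be the increasing affine bijection. Define $r_e:\T\to\R$ by
\[
r_e(D^jx)=\xi_e(x)^{j+1}-\xi_e(x)^j\qquad(x\in I_e,\ j\ge0),
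\]
with $\xi_e^0\equiv1$, and by $r_e=0$ elsewhere. For $x\in\R$ put $w_e(x)=\lfloor\tilde\psi(x)-e\rfloor+r_e(x)$.

The function $w_e$ is continuous. Indeed, the floor term jumps only at the left endpoints of the lifts of $I_e$, and the piece $j=0$ of $r_e$, namely $\xi_e-1$, cancels these jumps. The pieces with $j\ge1$ vanish at the endpoints of their intervals and have size at most $\max_{[0,1]}\xi^j(1-\xi)\le1/(j+1)$. Note also that $w_e(x+1)=w_e(x)+1$, and that $w_e$ takes integer values over $K$.

Put $m_{-\beta}=1$, $m_0=k-1$, and
\[
u=m_{-\beta}w_{-\beta}+m_0w_0,\qquad \tilde g(x,y)=(\tilde Dx,\ y+u(x)).
\]
Since $u(x+1)=u(x)+k$, the map $\tilde g$ induces a torus homeomorphism $g$ of class $k$, with circle factor $h_0(x,y)=\psi(x)$. On $K\times\T$ we have $g(x,y)=(Dx,y)$. So each $K\times\{s\}$ is a uniquely ergodic minimal Cantor set, and $\mu_0=\lambda\times\Leb$ is an invariant measure with support $K\times\T$.

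The point of the definition is that the sums of $r_e$ along orbits telescope. For $x\in I_e$ we get, on the torus,
\begin{equation}\label{iterates}
g^n(x,y)=\begin{cases}(D^nx,\ y),&n\le0,\\ (D^nx,\ y+m_e\,\xi_e(x)^n),&n\ge1.\end{cases}
\end{equation}

\begin{lemma}\label{model}
\textup{(i)} If open sets $U,V$ both meet $K\times\T$, then $g^n(U)\cap V\ne\varnothing$ for some $n\ge1$.

\textup{(ii)} If $k=0$, then $(\tilde g^n-\id)/n\to(\alpha,\beta)$ uniformly.
\end{lemma}

\begin{proof}
(i) Choose open intervals $U',V'$ meeting $K$, and $y,y'\in\T$, with $U'\times\{y\}\subset U$ and $V'\times\{y'\}\subset V$. Since $K$ is minimal and the iterates of $I_{-\beta}$ shrink, there are $i,j\ge1$ with $D^{-i}(I_{-\beta})\subset U'$ and $D^j(I_{-\beta})\subset V'$. Choose $x\in I_{-\beta}$ with $\xi_{-\beta}(x)^j=y'-y\bmod1$. By \eqref{iterates}, $g^{-i}(x,y)\in U$ and $g^j(x,y)\in V$.

(ii) The functions $r_e$ vanish $\lambda$-almost everywhere, so $\int u\,d\lambda=\int_0^1(\lfloor t+\beta\rfloor-\lfloor t\rfloor)\,dt=\beta$. By unique ergodicity, the Birkhoff averages of $u$ converge uniformly to $\beta$. Also $\tilde D^n-\id-n\alpha$ is uniformly bounded.
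\end{proof}

\subsection*{The perturbation}
Fix a Cantor set $S\subset\T$. Write $d$ for the uniform distance between maps.

\begin{lemma}\label{push}
Let $U\subset\T^2$ be open and nonempty, and let $\varepsilon>0$. There are a homeomorphism $P$ isotopic to the identity and a closed set $E\subset\T$ with $\Leb(E)<\varepsilon$ such that
\begin{enumerate}
\item[(i)] $P(K\times\T)$ meets $U$;
\item[(ii)] $P$ is the identity on $K\times S$ and outside $h_0^{-1}(E)$;
\item[(iii)] $d(h_0P^{-1},h_0)<\varepsilon$ and $d(Pg^{\pm1}P^{-1},g^{\pm1})<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ meets $K\times\T$, take $P=\id$ and $E=\varnothing$. Otherwise $U$ contains a point $q=g^m(x_0,y_0)$ with $m\in\Z$, with $x_0$ in the interior of some $I_e$, and with $y_0\notin S$. Let $a\in K$ be the left endpoint of $I_e$. The arc $\sigma=g^m([a,x_0]\times\{y_0\})$ joins a point $p\in K\times\T$ to $q$. It lies in one fibre of $h_0$ and misses $K\times S$. Since $\xi_e\le\xi_e(x_0)<1$ on $[a,x_0]$, formula \eqref{iterates} gives
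\[
\diam g^j(\sigma)\to0\qquad\text{as }|j|\to\infty .
\]
Choose $N\ge1$ such that these diameters are less than $\varepsilon$ for $|j|\ge N$. Choose a closed arc $A\subset\T$ centred at $h_0(\sigma)$, of length less than $\varepsilon/(2N+1)$, whose translates $A+j\alpha$, $|j|\le N+1$, are disjoint. Let $\Delta\subset h_0^{-1}(A)\setminus(K\times S)$ be a closed topological disc containing $\sigma$ in its interior. Take it so close to $\sigma$ that $\Delta_j=g^j(\Delta)$ has diameter less than $\varepsilon$ for $|j|\in\{N,N+1\}$. The discs $\Delta_j$, $|j|\le N+1$, are disjoint and miss $K\times S$.

Let $\kappa$ be any homeomorphism of $\Delta$ which fixes $\partial\Delta$ pointwise and sends $p$ to $q$. Define
\[
P=g^j\kappa g^{-j}\ \text{ on }\Delta_j\quad(|j|\le N),\qquad P=\id\ \text{ elsewhere},\qquad E=\bigcup_{|j|\le N}(A+j\alpha).
\]
Being supported in disjoint discs, $P$ is isotopic to the identity. Properties (i) and (ii) are clear, and the bound on $h_0P^{-1}$ follows from $h_0(\Delta_j)\subset A+j\alpha$.

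The maps $Pg$ and $gP$ agree outside $\Delta_{-N-1}\cup\Delta_N$. Both send these two discs onto $\Delta_{-N}$ and $\Delta_{N+1}$ respectively. Hence $d(PgP^{-1},g)=d(Pg,gP)<\varepsilon$. Likewise $Pg^{-1}$ and $g^{-1}P$ agree outside $\Delta_{-N}\cup\Delta_{N+1}$, and both send these discs onto $\Delta_{-N-1}$ and $\Delta_N$. This proves (iii).
\end{proof}

\subsection*{The limit}
Consider the triples $\omega=(f,h,\mu)$ in which $f$ has class $k$, $h$ is a circle factor of $f$, and $\mu$ is an $f$-invariant Borel probability measure. Note that $h_*\mu=\Leb$, as $\alpha$ is irrational. These triples form a complete metric space under
\[
\dist(\omega,\omega')=d(f,f')+d(f^{-1},f'^{-1})+d(h,h')+\sup_{W\text{ Borel}}|\mu(W)-\mu'(W)| .
\]
Let $(U_i)_{i\ge1}$ be a base of nonempty open subsets of $\T^2$, and put $\rho=(\alpha,\beta)$. For each $n\ge1$, the following conditions on a triple are open:
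\begin{enumerate}
\item[$(a_n)$] $\mu(U_i)>0$ for all $i\le n$;
\item[$(b_n)$] for all $i,j\le n$ there is $m\ge1$ with $f^m(U_i)\cap U_j\ne\varnothing$;
\item[$(c_n)$] if $k=0$, then $\sup_z|F^m(z)-z-m\rho|<m/(2n)$ for some lift $F$ and some $m\ge1$.
\end{enumerate}

Starting from $\Phi_0=\id$ and $\delta_1=1/4$, we construct homeomorphisms $\Phi_n=\Phi_{n-1}P_n$, numbers $\delta_{n+1}>0$, and triples
\[
\omega_n=(f_n,h_n,\mu_n)=\bigl(\Phi_ng\Phi_n^{-1},\ h_0\Phi_n^{-1},\ (\Phi_n)_*\mu_0\bigr).
\]
At step $n$, take $P_n$ and $E_n$ from Lemma \ref{push} with $U=\Phi_{n-1}^{-1}(U_n)$. Choose $\varepsilon<\delta_n$ so small that $\dist(\omega_n,\omega_{n-1})<\delta_n$. This is possible by (iii), because $\Phi_{n-1}$ is uniformly continuous and $\Phi_n=\Phi_{n-1}$ outside a set of $\mu_0$-measure less than $\varepsilon$.

By (i), $\mu_n(U_n)>0$. For $n>1$, the previous choice of $\delta_n$ ensures that $\omega_n$ satisfies $(a_{n-1})$. So $\omega_n$ satisfies $(a_n)$; that is, the sets $\Phi_n^{-1}(U_i)$, $i\le n$, all meet $K\times\T$. Lemma \ref{model}(i) now gives $(b_n)$. Lemma \ref{model}(ii) gives $(c_n)$, since a lift of $\Phi_n$ is at bounded distance from the identity. We finish the step by choosing $\delta_{n+1}\le\delta_n/2$ such that $(a_n)$, $(b_n)$ and $(c_n)$ hold on the closed ball of radius $2\delta_{n+1}$ about $\omega_n$.

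The sequence $\omega_n$ converges to a triple $(f,h,\mu)$ lying in all these balls. We check its properties.

\smallskip\noindent\emph{Dynamics.}
By $(a_n)$ and $(b_n)$, the measure $\mu$ has full support and $f$ is transitive. Every $\Phi_n$ is the identity on the $g$-invariant set $K\times S$, so $f=g$ there. This gives (1). Property (3) follows from \eqref{lifts}, since $H-\pr_1$ is bounded. If $k=0$, cutting orbits into pieces of length $m$ shows that the lift in $(c_n)$ satisfies
\[
\limsup_{j\to\infty}\ \sup_z\Bigl|\frac{F^j(z)-z}{j}-\rho\Bigr|<\frac1{2n}\le\frac12 .
\]
The average displacements of two different lifts differ by a nonzero integer vector. So this lift is the same for all $n$, and (4) follows.

\smallskip\noindent\emph{The fibres are thin.}
Since $h_*\mu=\Leb$, each fibre is $\mu$-null. As $\mu$ has full support, each fibre has empty interior. This also shows that $\mu$ has no atoms.

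\smallskip\noindent\emph{The fibres are essential annular continua.}
Choose lifts $\hat h_n:\A\to\R$ with $|\hat h_n-\hat h_{n-1}|\le2^{-n}$. They converge to a lift $\hat h$ of $h$, and $|\hat h-\hat h_n|\le 2^{-n}$. For $s\le t$,
\[
\hat h^{-1}([s,t])=\bigcap_n\hat h_n^{-1}\bigl([s-2^{-n},t+2^{-n}]\bigr).
\]
The sets on the right decrease, and they are compact annuli because $\psi$ is monotone. So their intersection is a continuum. In particular every fibre is a continuum, and the preimage under $\hat h$ of every interval is connected. The complement of a fibre is homeomorphic to the connected open set $\hat h^{-1}((t,t+1))$. In the sphere $\A\cup\{\pm\infty\}$, the complement of this set has exactly two components, $\{\hat h\le t\}\cup\{-\infty\}$ and $\{\hat h\ge t+1\}\cup\{+\infty\}$. By (F3), the set is an open annulus.

\smallskip\noindent\emph{Almost every fibre is a Jordan curve.}
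We have $\sum_n\Leb(E_n)<\infty$. So for almost every $\theta$, the set $C=h_0^{-1}(\theta)$ is a vertical circle and $\theta$ lies in only finitely many $E_n$. By (ii), the essential Jordan curve $\Phi_n(C)$ is then independent of $n$ for large $n$. Since $h_n=\theta$ on this curve, it lies in $h^{-1}(\theta)$. By Lemma \ref{spikes} it is the whole fibre, except for countably many $\theta$. This completes (2).

\smallskip\noindent\emph{Area.}
By (F4) there is a homeomorphism $\Theta$ isotopic to the identity with $\Theta_*\mu=\Leb$. The map $\Theta f\Theta^{-1}$ preserves area, has class $k$, and has the circle factor $h\Theta^{-1}$. Transitivity and properties (1)--(4) are unaffected by this conjugacy. \qed

\end{document}
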